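# Deterministic Trade Reduction With Strong Budget Balance

Claude

*Autonomous unpublished manuscript*

## Abstract

We study double auctions that are deterministic, truthful in dominant strategies, individually rational and strongly budget balanced. Our main result is such a mechanism for any number of buyers and sellers. It uses no prior and no samples, and on every profile it gains at least as much as the efficient allocation without its five least valuable trades. It therefore obtains a $1-5/k$ fraction of the optimal gains from trade, where $k$ is the number of efficient trades. This is McAfee's guarantee, up to the constant, with no money left to the auctioneer, and it answers an open question of Segal-Halevi, Hassidim and Aumann (2016).

When conditional densities are bounded below, the expected loss of the mechanism is inversely proportional to the number of agents, even for correlated values. This rate is optimal even among Bayesian mechanisms that know the prior. We also show that no worst-case guarantee is possible unless trading agents can influence the outcomes of others. The construction combines a two-price rule that balances its budget exactly with block designs derived from Steiner quadruple systems.

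## 1 Introduction

A market for identical goods has two tasks. It should move the goods to the agents who value them most, and it should leave the resulting gains from trade (GFT) with those agents. A clearing price does both, but it can be manipulated. The VCG mechanism cannot be manipulated, but it needs a subsidy, and by the theorem of Myerson and Satterthwaite [MS83] some efficiency must be given up to avoid one. We ask how much must be given up under the most demanding version of the requirements, which Babaioff, Frey and Nisan [BFN24] formulate as follows.

**Definition 1.** A mechanism is *simple* if it is deterministic, dominant-strategy incentive compatible (DSIC), ex-post individually rational (IR), normalized (agents who do not trade make and receive no payment), and strongly budget balanced (SBB: on every profile, the buyers pay in total exactly what the sellers receive).

For one seller and two buyers, [BFN24] characterize the simple mechanisms. They show that a nearly optimal one can be learned from samples when the values are independent, and that this is impossible when the values are correlated. Among their open problems are what can be done with more agents, and what is lost by requiring strong rather than weak budget balance. We show that as the market grows, strong budget balance costs almost nothing, and that learning becomes unnecessary.

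### Starting point: trade reduction

Let $b_1,b_2,\dots$ be the buyers in decreasing order of value, and $s_1,s_2,\dots$ the sellers in increasing order. The efficient allocation makes the first $k$ trades, where $k$ is the last index with $v(b_k)\ge v(s_k)$. We denote its GFT by $\mathrm{OPT}(v)$.

McAfee's mechanism [McA92] gives up at most the $k$-th trade, and so obtains $(1-1/k)\,\mathrm{OPT}(v)$. It is deterministic, DSIC and IR, but it is not simple. When it cancels the $k$-th trade it charges the buyers $v(b_k)$, pays the sellers $v(s_k)$, and keeps the difference. This surplus can be nearly all of the gains.

Segal-Halevi, Hassidim and Aumann [SHA16] remove the surplus by using a single price and excluding a random seller. Their mechanism, SBBA, obtains $(1-1/k)\,\mathrm{OPT}(v)$ in expectation. The lottery is essential to this bound, since the excluded seller may account for almost all of $\mathrm{OPT}(v)$. They ask whether a *deterministic* mechanism can be prior-free, truthful, IR, SBB and approximately optimal. To our knowledge, no prior-free simple mechanism was known to guarantee any positive fraction of $\mathrm{OPT}(v)$, however large $k$ is.

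### Beyond weak budget balance: the main result

**Theorem 1.** *For every $n$ and $m$ there is a simple mechanism for $n$ buyers and $m$ sellers such that, on every profile $v$ with $k\ge 1$ efficient trades,*
$$\mathrm{GFT}(v)\ \ge\ \sum_{j=1}^{k-5}\bigl(v(b_j)-v(s_j)\bigr)\ \ge\ \Bigl(1-\frac5k\Bigr)\mathrm{OPT}(v).$$

The mechanism uses only comparisons between bids, and needs no bound on the values. Given tables of polynomial size that depend only on $n$ and $m$, it runs in polynomial time. A loss of order $1/k$ is unavoidable, even under weak budget balance (Proposition 7.1).

The construction has two parts. The first is a rule that we call the *ring*. It seats buyers and sellers alternately around a circle, and offers each of them one of two prices, according to whether the nearest preceding "marginal" agent is a buyer or a seller. The budget then balances exactly on every arc of the circle.

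A ring may exclude all of its marginal agents, so rings must be kept small. The second part does this. It splits the market into blocks of at most five buyers and five sellers, which share only the marginal buyer and the marginal seller. An agent can change the identity of this marginal pair by changing its bid, so the splittings for different pairs must be consistent. They are consistent when every two buyers and one seller, and every two sellers and one buyer, lie in exactly one block. We obtain such families from classical results in design theory.

### Correlated distributions: the optimal rate without samples

In the market with $n$ buyers and $n$ sellers whose values are independent and uniform on $[0,1]$, the expected first best is of order $n$. Satterthwaite and Williams [SW02] proved that every Bayesian incentive compatible, interim IR and ex-ante budget balanced mechanism loses an $\Omega(1/n^2)$ fraction of it. McAfee's mechanism attains this rate only if the auctioneer's surplus is counted as a gain. The traders themselves lose a $\Theta(1/n)$ fraction, because the surplus is of constant order. They lose a $\Theta(1/n)$ fraction in SBBA too, because a random efficient trade has constant value. Our mechanism attains the optimal rate, and does not need independence to do so.

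**Theorem 2.** *Let $\mathbf V$ be a joint distribution on $[0,1]^{n+m}$ with a density. Suppose that the value of each agent, conditioned on the values of all the others, has density at least $\alpha>0$ throughout $[0,1]$. Then the mechanism of Theorem 1 satisfies*
$$\mathbb E_{v\sim\mathbf V}\bigl[\mathrm{OPT}(v)-\mathrm{GFT}(v)\bigr]\ \le\ \frac{50}{\alpha\,(n+m)}.$$

Thus, once there are $50/(\alpha\varepsilon)$ agents, a single simple mechanism is within an additive $\varepsilon$ of the first best for all these distributions at once. This includes markets with only one seller. The following table compares what the *traders* obtain under the three mechanisms.

| Mechanism | Deterministic | SBB | Guaranteed share of OPT | Expected share lost, uniform market |
|---|---|---|---|---|
| McAfee [McA92] | yes | no | $0$ | $\Theta(1/n)$ |
| SBBA [SHA16] | no | yes | $1-1/k$ in expectation | $\Theta(1/n)$ |
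| This paper | yes | yes | $1-5/k$ always | $O(1/n^2)$ |

### Non-bossy mechanisms: a negative result

With one seller and two buyers, the price in a simple mechanism is a function of the bid of the buyer who does not trade [BFN24]. It is natural to look for mechanisms of the same kind in larger markets. Call a mechanism *non-bossy* if, whenever a trading agent changes its bid and still trades, the set of trading agents and all payments stay the same. Deterministic clock auctions and sequential posted-price mechanisms are non-bossy. Our mechanism is not, and this cannot be avoided.

**Theorem 3.** *Fix $\rho>0$ and $k_0\ge1$. For all sufficiently large $n$, no non-bossy simple mechanism for $n$ buyers and $n$ sellers obtains $\rho\cdot\mathrm{OPT}(v)$ on every profile with at least $k_0$ efficient trades.*

### Open Problems

We do not know the smallest constant that can replace $5$ in Theorem 1, and in particular whether it is $1$. The theorem says nothing when $k\le5$, so it complements the learning approach of [BFN24] for small markets and does not replace it. Our mechanism uses the names of the agents, and it would be interesting to know whether an anonymous simple mechanism can have any worst-case guarantee. It would also be natural to derandomize the SBB mechanisms for spatially distributed markets [SHA16] and for multi-sided markets [GS20].

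### 1.1 Additional related work

The closest earlier work is [McA92] and [SHA16], and we take from them the idea of letting a bid near the margin set the price. Random sampling gives other prior-free SBB mechanisms, which are randomized and converge more slowly [BV03, SHA18]. With knowledge of the prior, one can balance the budget of a DSIC mechanism in expectation, by mixing VCG with trade reduction [BN04] or by charging a fixed fee [Tat05]. Posted prices give exact balance, again using the prior [CKLT16, CGKLT17].

For bilateral trade, DSIC and SBB mechanisms are essentially posted prices [HR87]. Babaioff, Nisan and Shaulker [BNS26] recently showed that in that setting, randomized DSIC mechanisms that burn money can be unboundedly better for the traders than SBB ones. Theorem 1 shows that with $k$ efficient trades, burning money can improve on a fixed simple mechanism by at most a $5/k$ fraction of the first best.

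The use of agents' names in place of random coins goes back to the derandomization of digital-goods auctions by Aggarwal et al. [AFG+05]. There the goal is approximate revenue under unlimited supply, whereas we need goods and money to balance exactly. Our designs are assembled from the systems of Hanani [Han60] and Mills [Mil74], using standard operations of design theory.

## 2 Model and Notation

There are $n$ buyers and $m$ sellers. Each seller owns one unit of a good, and each buyer wants one unit. Agent $i$ has a private value $v(i)\ge0$ for a unit, and utilities are quasi-linear. An outcome specifies equally many trading buyers and trading sellers, and a price for each of them.

We order the agents by their bids, and break ties by a fixed order on their names. We write $i\succ j$, and say that $i$ is *above* $j$, if $i$ is higher in this order. The buyers are $b_1\succ b_2\succ\cdots$ and the sellers are $s_1\prec s_2\prec\cdots$. An *interval* is a set of agents that are consecutive in the order.

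Fix a multiple $L$ of $6$ with $L\ge\max\{n,m\}$. To avoid boundary cases we add *dummy* buyers at the bottom of the order and *dummy* sellers at the top, in fixed positions, so that there are $L+1$ buyers and $L+1$ sellers. In particular, $b_{L+1}$ is the lowest agent and $s_{L+1}$ is the highest.

### 2.1 Simple Mechanisms

A *deal* is a triple $(b,p,s)$ consisting of a buyer $b$, an agent $p$ and a seller $s$, with $b\succ p\succ s$. It means that $b$ buys the unit of $s$ and pays $s$ the bid of $p$. We call $p$ the *price setter*. A price setter may itself trade in another deal. The following is a form of the usual critical-value criterion.

**Lemma 2.1.** *Suppose that a rule assigns a set of deals to every order, and has the following two properties.*

1. *(Feasibility) No agent trades in two deals.*
2. *(Stability) If a buyer trades with price setter $p$, and changes its bid so that it remains above $p$, then it still trades with price setter $p$. The same holds for a seller that remains below $p$.*

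*Then the rule is a simple mechanism.*

*Proof.* A dummy buyer is below every seller, and a dummy seller is above every buyer. Hence no dummy appears in a deal, in any role. The rule is clearly deterministic, normalized, IR and SBB.

Fix the bids of all agents except a buyer $i$, and suppose that $i$ trades at some bid. If two of its trading bids have price setters $p$ and $p'$, then the higher of the two bids puts $i$ above both, so $p=p'$ by stability. Thus there is one agent $p$ such that $i$ trades exactly when it is above $p$, and then pays the bid of $p$. Truthful bidding is therefore optimal. The argument for a seller is symmetric. ∎

### 2.2 Gains From Trade

The gains from trade $\mathrm{GFT}(v)$ are the total value of the trading buyers minus the total value of the trading sellers, under truthful bids. Let $k$ be the largest $j\le\min\{n,m\}$ with $v(b_j)\ge v(s_j)$, or $0$ if there is none. For $j\le k$ put
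$$\mathrm{OPT}_j(v)=\sum_{i=1}^{j}\bigl(v(b_i)-v(s_i)\bigr),\qquad \mathrm{OPT}(v)=\mathrm{OPT}_k(v).$$
The summands are nonnegative and non-increasing, so $\mathrm{OPT}_j(v)\ge (j/k)\,\mathrm{OPT}(v)$ when $k\ge1$.

## 3 Exact Balance With Two Prices

In this section we describe the rule that will be run on small groups of agents.

A *block of size $r\ge2$* is a set of $r$ buyers and $r$ sellers. We seat the members of a block around an oriented circle, with buyers and sellers alternating and with each side in order of name. The seating does not depend on the bids.

**Definition 3.1.** A *window* of a block $Q$ is an interval $W\subseteq Q$ such that:

- $W$ contains a buyer and a seller;
- the buyers of $Q\setminus W$ are above $W$, and the sellers of $Q\setminus W$ are below $W$;
- there are agents $\mathrm{hi}(W)$ immediately above $W$ and $\mathrm{lo}(W)$ immediately below $W$, and neither belongs to $Q$.

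**Definition 3.2 (The ring on $Q$ with window $W$).** For $i\in Q$, let $w(i)$ be the last member of $W\setminus\{i\}$ that precedes $i$ on the circle. Agent $i$ is offered the price setter $\mathrm{lo}(W)$ if $w(i)$ is a buyer, and $\mathrm{hi}(W)$ if $w(i)$ is a seller. A buyer *accepts* if it is above the price setter it is offered, and a seller accepts if it is below.

**Lemma 3.3.** *The ring has the following properties.*

*(a) Every member of $Q\setminus W$ accepts. A member $i$ of $W$ accepts if and only if $w(i)$ is on the same side of the market as $i$.*

*(b) If $i$ accepts, then $W\ne Q$, and $W\setminus\{i\}$ contains a buyer and a seller.*

*(c) If $W$ contains exactly one seller, then that seller and exactly one buyer reject, and all others accept. The same holds with the sides exchanged.*

*(d) The accepting agents can be paired into deals, each with the price setter that it was offered.*

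*Proof.* A buyer of $Q\setminus W$ is above both price setters, and a seller of $Q\setminus W$ is below both. A member of $W$ lies between them. This gives (a).

If $W=Q$ then nobody accepts, since the seating alternates. If $i\in W$ accepts, then $w(i)$ is another member of $W$ on the side of $i$. This gives (b). In (c), the rejecting agents are the seller and the member of $W$ that follows it on the circle.

For (d), cut the circle into arcs. Each arc starts just after a member $x$ of $W$ and ends with the next member $y$ of $W$. All agents on the arc have $w(i)=x$, so they are offered the same price setter, and all of them except possibly $y$ accept. If $x$ and $y$ are on the same side, then the arc has even length and $y$ accepts. Otherwise the arc has odd length and $y$ rejects. In both cases the accepting agents of the arc form an alternating sequence of even length, and we pair them consecutively. ∎

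## 4 Splitting the Market Into Blocks

A *mixed triple* consists of two buyers and a seller, or of two sellers and a buyer.

**Definition 4.1.** Let $A$ be a set of $M\ge2$ buyers and $M$ sellers. A *design* on $A$ is a family of blocks contained in $A$, each of size at most $5$, such that every mixed triple in $A$ lies in exactly one block.

The *pencil* of a buyer $b$ and a seller $s$ is the set of blocks that contain both. Every other agent of $A$ forms a mixed triple with $b$ and $s$. Hence the blocks of the pencil cover $A$, and any two of them meet exactly in $\{b,s\}$.

For a given order, let
$$A_M=\{b_1,\dots,b_M,s_1,\dots,s_M\}.$$
The *$M$-tail* is the pair of lists of names $(b_{M+1},\dots,b_{L+1})$ and $(s_{M+1},\dots,s_{L+1})$. It determines the set $A_M$, but not the order within it. We need a design on each $A_M$, and the designs for consecutive $M$ must fit together.

**Lemma 4.2 (Nested designs).** *One can assign to every order designs $\mathcal D_2,\dots,\mathcal D_L$ on $A_2,\dots,A_L$ so that:*

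*(i) $\mathcal D_M$ depends only on the $M$-tail;*

*(ii) if $Q\in\mathcal D_M$ has size at least $3$ and contains $b_M$ and $s_M$, then $Q\setminus\{b_M,s_M\}\in\mathcal D_{M-1}$.*

For even $M$ there are designs in which all blocks have size $2$. For odd $M$ there are none, since the blocks through two given buyers partition the sellers. This parity obstacle is the reason for the larger blocks and for condition (ii). The proof of the lemma is in Appendix A. From now on we fix an assignment as in the lemma.

## 5 The Mechanism

In this section we define the mechanism and prove that it is simple. We first locate the margin of the market, then describe the deals, and then verify the two conditions of Lemma 2.1.

### 5.1 The Level

For $1\le M\le L$, let $I_M$ be the smallest interval that contains $b_M$ and $s_M$. Its *interior* is $I_M\setminus\{b_M,s_M\}$. Call $M$ *clear* if $I_M\subseteq A_M$. The index $L$ is clear, because only the two extreme agents lie outside $A_L$. The *level* $N$ of the order is the smallest clear index.

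We will often use the following observation. Let $U$ be an interval with $I_M\subseteq U\subseteq A_M$. Since $U$ contains both $b_M$ and $s_M$:

> $(\ast)$ The buyers of $A_M\setminus U$ are above $U$, and the sellers of $A_M\setminus U$ are below it. The buyers outside $A_M$ are below $U$, and the sellers outside $A_M$ are above it.

**Lemma 5.1.**

*(a) If $M$ is clear and $I_M$ has a nonempty interior, then $s_M\succ b_M$.*

*(b) If $N<M\le L$, then $M$ is clear and $I_{M-1}$ lies in the interior of $I_M$.*

*(c) A clear index $M$ equals $N$ if and only if the interior of $I_M$ does not contain both a buyer and a seller.*

*Proof.* (a) An agent in the interior belongs to $A_{M-1}$. It is therefore a buyer above $b_M$ or a seller below $s_M$, and in both cases $s_M\succ b_M$.

(b) Suppose that $M-1$ is clear. By $(\ast)$, $b_M$ is below $I_{M-1}$ and $s_M$ is above it. Every agent between them is a buyer above $b_M$ or a seller below $s_M$, so $M$ is clear. The claim follows by induction.

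(c) If $M>N$, then the interior contains $b_{M-1}$ and $s_{M-1}$ by (b). Conversely, suppose that the interior contains a buyer and a seller. Both belong to $A_{M-1}$, so the interior also contains $b_{M-1}$ and $s_{M-1}$, and hence all of $I_{M-1}$. The interior is a subset of $A_{M-1}$, so $M-1$ is clear and $M>N$. ∎

### 5.2 Description of the Mechanism

**Definition 5.2.** A block $Q\in\mathcal D_M$ is *live at level $M$* if $I_M\subseteq Q$. In that case $W(Q)$ denotes the largest interval with $I_M\subseteq W(Q)\subseteq Q$. A live block *extends* if $M<L$ and the set $Q^+=Q\cup\{b_{M+1},s_{M+1}\}$ is a block of $\mathcal D_{M+1}$ that is live at level $M+1$.

If $Q$ is live at level $M$, then $M$ is clear. By $(\ast)$ and maximality, $W(Q)$ is a window of $Q$. The agents immediately above and below it exist because $s_{L+1},b_{L+1}\notin Q$.

> **Algorithm 1 (Trade reduction by rings)**
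>
> **Step 1.** Find the level $N$. If $N=1$, there is no trade.
>
> **Step 2.** Otherwise, handle each block $Q$ in the pencil of $b_N$ and $s_N$ in $\mathcal D_N$ as follows.
>
> - *If $Q$ is not live:* pair the members of $Q\setminus\{b_N,s_N\}$ into deals. The price setter is $b_N$ if the interior of $I_N$ consists of buyers, and $s_N$ if it consists of sellers.
> - *If $Q$ is live:* while $Q$ extends, replace it by $Q^+$. Then run the ring on $Q$ with window $W(Q)$, and make the deals of Lemma 3.3(d).

The first case is well defined. If a pencil block is not live, then the interior of $I_N$ is nonempty, and by Lemma 5.1(c) it contains agents of only one side. Suppose that they are buyers. Then the buyers of $A_{N-1}$ are above $b_N$, and by $(\ast)$ the sellers of $A_{N-1}$ are below $b_N$. So the prescribed triples are deals. The case of sellers is symmetric.

We call the blocks on which the algorithm makes its deals, after any extensions, the *final blocks*. A live final block is *wide* if its window is not $\{b_N,s_N\}$.

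### 5.3 Feasibility

**Lemma 5.3.** *Any two final blocks meet exactly in $\{b_N,s_N\}$. At most two of them are wide. If two are wide, then both belong to $\mathcal D_N$ and $I_N=\{b_N,s_N\}$. In that case one window consists of $I_N$ and buyers above it, and the other consists of $I_N$ and sellers below it.*

*Proof.* At most one pencil block extends. Otherwise two distinct blocks of $\mathcal D_{N+1}$ would contain the mixed triple $\{b_N,b_{N+1},s_N\}$. Extensions add only agents outside $A_N$, so the first claim follows.

By Lemma 5.1(b), the window of every live final block contains $I_N$. Suppose that there are at least two wide blocks. Then $I_N=\{b_N,s_N\}$ by the first claim. Each wide window contains the agent immediately above $I_N$ or the agent immediately below it, and no two windows share such an agent. So there are exactly two wide blocks. The window of one grows from $I_N$ only upwards, and the window of the other only downwards.

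Neither block was extended, because the window of an extended block contains $I_{N+1}$, and hence both neighbors of $I_N$. The description of the two windows now follows from $(\ast)$. ∎

**Corollary 5.4.** *No agent trades in two deals.*

*Proof.* Only $b_N$ and $s_N$ belong to more than one final block. They do not trade in a block that is not live. By Lemma 3.3(c), they do not trade in a live block that is not wide. If there are two wide blocks, then by the same lemma $s_N$ rejects in the one with the upper window, and $b_N$ rejects in the one with the lower window. ∎

### 5.4 Truthfulness

A trading agent may change the level by changing its bid. The next lemma lets us recognize a final block without knowing the level.

**Lemma 5.5.** *If $Q$ is live at some level $M$, does not extend, and satisfies $W(Q)\neq Q$, then $Q$ is a final block.*

*Proof.* We show that every block $R$ that is live at a level $M$ and satisfies $W(R)\ne R$ is reached by zero or more extensions from a live block of the pencil. Since $M$ is clear we have $M\ge N$, and we use induction on $M$. If $M=N$, then $R$ is itself in the pencil.

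Let $M>N$. By Lemma 5.1(b), $W(R)$ contains $b_M,s_M,b_{M-1},s_{M-1}$. Since $W(R)\ne R$, the block $R$ has size at least $3$. By Lemma 4.2(ii), $R^-=R\setminus\{b_M,s_M\}$ belongs to $\mathcal D_{M-1}$. It contains $I_{M-1}$, so it is live at level $M-1$, and it extends to $R$.

The interval $W(R^-)$ is a subset of $R$ and meets $W(R)$, so it is contained in $W(R)$. Any member of $R\setminus W(R)$ therefore lies in $R^-\setminus W(R^-)$. Thus the induction hypothesis applies to $R^-$. ∎

**Lemma 5.6.** *Algorithm 1 is stable in the sense of Lemma 2.1.*

*Proof.* Let buyer $i$ trade in the final block $Q$ with price setter $p$, and move $i$ to any position above $p$. The argument for a seller is the mirror image of the one below.

*Case 1: $Q$ is not live.* Here $p$ is $b_N$ or $s_N$, and $s_N\succ b_N$ by Lemma 5.1(a). So $i$ is above $b_N$ both before and after the move. Consequently $b_N$, $s_N$, the $N$-tail and $\mathcal D_N$ do not change.

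The interior of $I_N$ can change only by gaining or losing $i$. This can happen only if $p=b_N$, that is, only if the interior consists of buyers. So the index $N$ remains clear, and the interior still contains agents of the same single side. By Lemma 5.1(c), the level is still $N$. Before the move the interior contained an agent outside $Q$. That agent is not $i$, so it is still there. Hence $Q$ is still a pencil block that is not live, and $i$ trades with the same price setter.

*Case 2: $Q$ is live at level $M$.* Let $W$ be its window before the move. Put $u=\mathrm{hi}(W)$, $d=\mathrm{lo}(W)$ and $W_0=W\setminus\{i\}$. By Lemma 3.3(b), $W_0$ contains a buyer and a seller. Since $p\in\{u,d\}$, buyer $i$ is above $d$ both before and after the move. We check four facts about the new order.

First, *the designs at levels $M$ and higher are unchanged.* By $(\ast)$, every buyer outside $A_M$ is $d$ or is below $d$. So the move does not change the $M$-tail, and Lemma 4.2(i) applies.

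Second, *$Q$ is still live at level $M$.* The seller $s_M$ is unchanged and lies in $W_0$. All buyers of $A_M$ are above $d$, and at least one of them lies in $W_0$. So the lowest of them, which is the new $b_M$, is strictly between $u$ and $d$. The agents strictly between $u$ and $d$ are those of $W_0$ and possibly $i$, and all of them belong to $Q$. Thus $Q$ is live. Its new window is $W_0$ or $W_0\cup\{i\}$, with the same neighbors $u$ and $d$.

Third, *$Q$ still does not extend.* This is trivial if $M=L$. Otherwise, $Q$ extends exactly when $Q^+\in\mathcal D_{M+1}$ and no agent outside $Q^+$ lies between $b_{M+1}$ and $s_{M+1}$. Neither condition is affected by the move, since $i\in Q$.

Fourth, *$i$ accepts $p$ in the ring on $Q$ with its new window.* The offer to $i$ is determined by the seating, by $W_0$, and by $u$ and $d$. So the offer is still $p$, and $i$ is above $p$.

By the fourth fact and Lemma 3.3(b), the new window is not all of $Q$. By Lemma 5.5, $Q$ is a final block in the new order. Hence $i$ trades with price setter $p$. ∎

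Lemma 2.1, Corollary 5.4 and Lemma 5.6 together give the main result of this section.

**Proposition 5.7.** *Algorithm 1 is a simple mechanism.*

## 6 The Gains From Trade of the Mechanism

Theorems 1 and 2 both follow from one inequality. Let $\theta$ be a real number that differs from all the values. Let $D(\theta)$ be the number of real buyers with value above $\theta$, and $S(\theta)$ the number of real sellers with value below $\theta$. Say that a deal *crosses* $\theta$ if its buyer's value is above $\theta$ and its seller's value is below $\theta$. Let $G(\theta)$ be the number of such deals. Then, for $0\le j\le k$,
$$\mathrm{GFT}=\int G(\theta)\,d\theta,\qquad \mathrm{OPT}=\int\min\{D,S\}\,d\theta,\qquad \mathrm{OPT}_j=\int\min\{D,S,j\}\,d\theta. \tag{1}$$

**Lemma 6.1.** *For every such $\theta$,*
$$G\ \ge\ \min\bigl\{D,\ S,\ \max\{D,S\}-5\bigr\}.$$

*Proof.* Define an index $M$ and an interval $U$ according to the number of wide blocks.

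- If there is none (this includes $N=1$), let $M=N$ and $U=I_N$.
- If there is one, let $M$ be its level and $U$ its window.
- If there are two, let $M=N$ and let $U$ be the union of their windows.

In all three cases $I_M\subseteq U\subseteq A_M$, and no agent outside $A_M$ trades. Every agent of $A_M\setminus U$ trades, by Lemma 3.3(a) and the rule for blocks that are not live.

The number $\theta$ cuts the order into an upper part and a lower part, with the dummy sellers in the upper part and the dummy buyers in the lower. Suppose that $U$ lies in the lower part. By $(\ast)$, every buyer of the upper part belongs to $A_M\setminus U$, and so trades. Its partner is a seller of $A_M$, and all of these are in the lower part. Hence $G=D$. Symmetrically, $G=S$ if $U$ lies in the upper part.

Now suppose that $\theta$ cuts $U$. By $(\ast)$ we have $D,S\le M$, so it suffices to show that $G\ge M-5$ or $G\in\{D,S\}$.

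*No wide block.* The trading agents are exactly those of $A_{N-1}$. If $I_N$ has an empty interior, then all $N-1$ deals cross $\theta$. If the interior consists of buyers, then $b_N$ is the lowest agent of $U$ and lies in the lower part. So all buyers of the upper part trade, with sellers that are below $U$, and $G=D$. If the interior consists of sellers, then $G=S$ in the same way.

*One wide block $Q$.* The agents of $A_M\setminus Q$ trade among themselves, in at least $M-5$ deals. They are outside $U$, so by $(\ast)$ all these deals cross $\theta$.

*Two wide blocks.* By Lemmas 5.3 and 3.3(c), every final block of size $r$ makes $r-1$ deals, so there are $N-1$ deals in total. A deal fails to cross $\theta$ only if it involves a buyer of $U$ in the lower part or a seller of $U$ in the upper part. If the cut is above $I_N$, every such agent is a buyer of the upper window other than its highest one, so there are at most four. The same bound holds if the cut is below $I_N$. If the cut is between $b_N$ and $s_N$, there are at most two. Hence $G\ge N-5$. ∎

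### 6.1 Proof of Theorem 1

The mechanism is simple by Proposition 5.7. Every deal has a nonnegative gain, so the bound is trivial for $k\le5$. Let $k>5$. If $\theta<v(b_k)$ then $D(\theta)\ge k$. Otherwise $\theta>v(b_k)\ge v(s_k)$, and then $S(\theta)\ge k$. So Lemma 6.1 gives $G\ge\min\{D,S,k-5\}$, and by (1),
$$\mathrm{GFT}(v)\ \ge\ \mathrm{OPT}_{k-5}(v)\ \ge\ (1-5/k)\,\mathrm{OPT}(v).\qquad∎$$

### 6.2 Proof of Theorem 2

Let $T=n+m$, and let $X(\theta)$ be the number of real agents with value above $\theta$. Then $D-S=X-m$. By Lemma 6.1 and (1),
$$\mathrm{OPT}(v)-\mathrm{GFT}(v)\ \le\ \int_0^1\max\bigl\{0,\ 5-|X(\theta)-m|\bigr\}\,d\theta. \tag{2}$$

For $0\le j\le T$ put $P_j=\int_0^1\Pr[X(\theta)=j]\,d\theta$. Let $f_i(\cdot\mid v_{-i})$ be the conditional density of the value of agent $i$. For $j\ge1$, almost surely exactly one agent has the $j$-th highest value. Therefore
$$
\begin{aligned}
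1&=\sum_i\int_0^1\mathbb E\Bigl[f_i(\theta\mid v_{-i})\cdot\mathbf 1\{\text{exactly } j-1 \text{ other values exceed }\theta\}\Bigr]\,d\theta\\
&\ge\ \alpha\int_0^1\sum_i\Pr\bigl[v(i)>\theta,\ X(\theta)=j\bigr]\,d\theta\ =\ \alpha\,j\,P_j .
\end{aligned}
$$
The inequality $\alpha jP_j\le1$ is trivial for $j=0$. Counting from the bottom gives $\alpha(T-j)P_j\le1$ in the same way. Adding the two yields $P_j\le 2/(\alpha T)$.

Finally, $\sum_{e\in\mathbb Z}\max\{0,5-|e|\}=25$. Taking expectations in (2) bounds the expected loss by $50/(\alpha T)$. ∎

## 7 Impossibility Results

We use the standard critical-value property of deterministic, normalized, DSIC mechanisms. If a buyer trades at price $p$, then, with the other bids fixed, it trades at price $p$ with any bid above $p$ and does not trade with any bid below $p$. The mirror statement holds for sellers.

We begin with an elementary observation, which shows that the order $1/k$ in Theorem 1 cannot be improved.

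**Proposition 7.1.** *Consider a deterministic, normalized, DSIC and IR mechanism for $k$ buyers and $k$ sellers that never runs a deficit. There is a profile with $k$ efficient trades on which $\mathrm{GFT}\le(1-\frac1{4k})\,\mathrm{OPT}$.*

*Proof.* Give the buyers value $1$ and the sellers value $0$. If there are fewer than $k$ trades, we are done. Otherwise, some buyer pays at least $1/2$ or some seller receives at most $1/2$. Change the value of that buyer to $1/4$, or of that seller to $3/4$. This agent no longer trades, so $\mathrm{GFT}\le k-1$, while $\mathrm{OPT}=k-3/4$. ∎

### 7.1 Proof of Theorem 3

We may assume that $\rho\le1$. Let $n$ satisfy $\rho(n-1)>k_0/\rho$, and suppose that a non-bossy simple mechanism has the stated guarantee.

**Claim.** *Suppose that all values lie in $[n,n+1]$, and that every buyer's value exceeds every seller's value. If the mechanism makes $K>k_0/\rho$ trades, then all agents trade, at one common price.*

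*Proof.* Let $p_1\ge\dots\ge p_K$ be the prices of the trading buyers, and $q_1\le\dots\le q_K$ those of the trading sellers. By IR and SBB no agent has utility above $n$, so every $p_j\ge0$. By IR, every $q_j\ge n$.

The numbers $h_j=p_j-q_j$ are non-increasing and sum to zero. Write $h_j^+$ and $h_j^-$ for their positive and negative parts, and put $\Delta=\sum_jh_j^+=\sum_jh_j^-$.

For a small $\delta>0$, change the values of the trading agents one at a time, as follows. The seller with price $q_j$ gets the value $q_j-\delta$. The buyer with price $p_j$ gets the value $\max\{p_j,q_j\}+\delta$ if $j\le k_0$, and $p_j+\delta$ otherwise. At each step the agent keeps trading, so by non-bossiness the outcome never changes.

The new profile has at least $k_0$ efficient trades, and its optimum is at least $\Delta$. Since $h_j^-$ is non-decreasing in $j$, the guarantee gives
$$\rho\Delta\ \le\ \mathrm{GFT}\ =\ 2K\delta+\sum_{j\le k_0}h_j^-\ \le\ 2K\delta+\frac{k_0}{K}\,\Delta.$$
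As $k_0/K<\rho$ and $\delta$ is arbitrary, $\Delta=0$. Hence $p_j=q_j$ for all $j$. One of these sequences is non-increasing and the other is non-decreasing, so all prices equal a single number $p$.

The new profile therefore has $\mathrm{GFT}=2K\delta$. A non-trading buyer with value above $p$, or a non-trading seller with value below $p$, would keep its optimum bounded away from zero as $\delta\to0$. So there is no such agent. If $K<n$, there would then be a buyer with original value at most $p$ and a seller with original value at least $p$, contrary to the assumption. ∎

Give all buyers the value $n+1$ and all sellers the value $n$. The guarantee forces at least $\rho n$ trades, so by the claim everyone trades at a common price $p$. If $p\ge n+1/2$, lower the value of one buyer to $n+1/4$. Otherwise, raise the value of one seller to $n+3/4$. In both cases that agent stops trading.

The new profile still has $n$ efficient trades. Its optimum is at least $n-1$, and each trade gains at most $1$. So the mechanism makes at least $\rho(n-1)>k_0/\rho$ trades. By the claim all agents trade, which is a contradiction. ∎

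## A Missing Proofs From Section 4

We use three known facts.

**Fact 1.** The edges of a complete graph on an even number of vertices can be partitioned into perfect matchings. Such a partition is called a *one-factorization*.

**Fact 2 (Hanani [Han60]).** If $t\ge4$ and $t\equiv2,4\pmod 6$, then a set of $t$ points has a family of $4$-subsets that contains every $3$-subset exactly once.

**Fact 3 (Mills [Mil74]; see also [ZKK08] and [BJ14, Theorem 3.1]).** If $t\equiv0\pmod6$, then a set of $t$ points has a family of $4$-subsets and $6$-subsets that contains every $3$-subset exactly once, and in which the $6$-subsets partition the points.

**Lemma A.1.** *Let $A$ consist of $M\ge2$ buyers and $M$ sellers.*

*(a) If $M$ is even, then every family of disjoint blocks of size $2$ is contained in a design on $A$ whose blocks all have size $2$.*

*(b) If $M\equiv4\pmod6$, then every family of disjoint blocks, one of size $4$ and the rest of size $2$, is contained in a design on $A$ whose other blocks all have size $2$.*

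*(c) If $M\equiv1,3\pmod6$, then every block of size $3$ is contained in a design on $A$ whose blocks have sizes $2$ and $3$.*

*(d) If $M\equiv5\pmod6$, then there is a design on $A$ with one block of size $5$ and all other blocks of sizes $2$ and $3$.*

*Proof.* Label the buyers by an $M$-element set $Z$, and label the sellers by $Z$ as well. For $E,F\subseteq Z$ of equal size, let $[E,F]$ be the block with buyers $E$ and sellers $F$. The two sides may be relabeled independently. Every construction below is symmetric between the sides, so it suffices to check triples that consist of two buyers $x\ne y$ and a seller $z$.

(a) Fix a one-factorization on $Z$. Take all blocks $[e,f]$ where $e$ and $f$ are edges of the same matching, allowing $e=f$. The edge $xy$ lies in one matching, and one edge of that matching covers $z$. So this is a design. The blocks $[e,e]$, for $e$ in a fixed matching, partition $A$. By relabeling, we can make them include the given family.

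(b) Apply Fact 2 to $Z$, and fix a point $o\in Z$. For each $x\ne o$, let $F_x$ consist of the edge $ox$ and of all edges $yz$ such that $\{o,x,y,z\}$ is in the family. Each $F_x$ is a perfect matching, and together they form a one-factorization. Apply the construction in (a) to it.

Fix a member $C=\{o,x,y,z\}$ of the family. Each of $F_x,F_y,F_z$ matches $C$ within itself, and together they contain all six edges of $C$. Hence a block that contains a mixed triple of $[C,C]$ lies inside $[C,C]$. We may therefore replace all the blocks inside $[C,C]$ by $[C,C]$ itself, and still have a design. The block $[C,C]$ and the blocks $[e,e]$, for $e\in F_x$ disjoint from $C$, partition $A$. Relabel as in (a).

(c) and (d). Add a point $\infty$ to $Z$, and take the family on $Z\cup\{\infty\}$ given by Fact 2 or Fact 3. For each member $C$ of the family, form blocks as follows.

- If $\infty\in C$, take the single block $[C\setminus\{\infty\},\,C\setminus\{\infty\}]$, of size $3$ or $5$.
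- If $\infty\notin C$, fix a one-factorization on $C$. Take all blocks $[e,f]$ where $e$ and $f$ are *distinct* edges of the same matching.

Suppose first that $z\in\{x,y\}$. The triple lies in no block of the second kind, since there $e$ and $f$ are disjoint. It lies in exactly one block of the first kind, which comes from the member containing $\{x,y,\infty\}$.

Suppose next that $z\notin\{x,y\}$. A block that contains the triple must come from the unique member $C$ containing $\{x,y,z\}$. Exactly one block from $C$ contains it: this is clear if $\infty\in C$, and follows as in (a) otherwise. So we have a design.

In case (c), the design has a block of size $3$, and we relabel to make it the given one. In case (d), the point $\infty$ lies in exactly one $6$-subset, so there is exactly one block of size $5$. ∎

**Proof of Lemma 4.2.** We define the designs from $M=L$ downwards, using only designs of the forms in Lemma A.1. Every choice is made by a fixed rule that depends on names alone. Since $L$ is even, we may take $\mathcal D_L$ from part (a).

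Suppose that $\mathcal D_M$ has been defined and $M\ge3$. Let
$$\mathcal R=\bigl\{\,Q\setminus\{b_M,s_M\}\ :\ Q\in\mathcal D_M,\ \ b_M,s_M\in Q,\ \ Q\text{ has size at least }3\,\bigr\}.$$
The members of $\mathcal R$ come from one pencil, so they are disjoint blocks in $A_{M-1}$. The family $\mathcal R$ is determined by the $M$-tail together with $b_M$ and $s_M$, that is, by the $(M-1)$-tail. It remains to choose a design $\mathcal D_{M-1}$ that contains $\mathcal R$. The following table covers all cases.

| $M \bmod 6$ | The family $\mathcal R$ | Part of Lemma A.1 used for $\mathcal D_{M-1}$ |
|---|---|---|
| $0$ | empty | (d) |
| $5$ | blocks of size $2$, and at most one of size $4$ | (a) or (b) |
| $4$ | at most one block, of size $3$ | (c) |
| $3$ | blocks of size $2$ | (a) |
| $2$ | empty | (c) |
| $1$ | blocks of size $2$ | (a) |

This gives both (i) and (ii). ∎

The families of Facts 2 and 3 are needed only for $t\le L$. Each has $O(L^3)$ members, and they can be fixed before any bid is seen. Given them, the designs $\mathcal D_M$ and the outcome of Algorithm 1 are computable in time polynomial in $n+m$, taking $L$ to be the smallest admissible multiple of $6$.
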